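\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\title{Inverse zero-sum problems \\ and elements of non-maximal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\begin{abstract}
A classical conjecture asserts that every term of a zero-sumfree sequence of maximal length in $C_n^r$ has order $n$. We disprove it. If $n=PQ$ with $P,Q\geq 2$ coprime, and if $r$ exceeds an explicit bound depending on $P$ alone, we construct a zero-sumfree sequence of length $r(n-1)$ in $C_n^r$ having a term of order $Q$. By a theorem of Gao, Geroldinger, Wang and Zeng, this length is maximal when $n$ is large. Thus the conjecture fails in rank $29$ for every large $n\equiv 2 \pmod 4$, and in rank $r$ for a set of exponents whose lower density tends to $1$ with $r$. The same sequences show that Girard's conjecture on the cross number of long zero-sumfree sequences fails even for groups whose Davenport constant has the expected value.
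\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $C_n$ be a cyclic group of order $n$, and let $G\simeq C_{n_1}\oplus\dots\oplus C_{n_r}$, where $1<n_1\mid\dots\mid n_r$, be a finite Abelian group. A \emph{sequence} in $G$ is a finite family $S=(g_1,\dots,g_\ell)$ of elements of $G$, called its \emph{terms}. Terms with different indices are regarded as different, even if they have the same value. The \emph{length}, the \emph{sum} and the \emph{cross number} of $S$ are
$$|S|=\ell,\qquad \sigma(S)=\sum_{i=1}^{\ell}g_i,\qquad \mathsf{k}(S)=\sum_{i=1}^{\ell}\frac{1}{\ord(g_i)}.$$
The sequence $S$ is \emph{zero-sumfree} if none of its non-empty subsequences has sum $0$.

\medskip
We write $\mathsf{d}(G)$ for the maximal length of a zero-sumfree sequence in $G$, so that $\mathsf{D}(G)=\mathsf{d}(G)+1$ is the \emph{Davenport constant}. Taking $n_i-1$ copies of a generator of each summand, one sees that
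$$\mathsf{d}(G)\geq \mathsf{d}^*(G)=\sum_{i=1}^r(n_i-1).$$
Equality holds for $p$-groups and for groups of rank at most two (see \cite{Olson}).

\medskip
Two conjectures have long guided the study of the groups $C_n^r$. The first one, due to van Emde Boas and Kruyswijk, is the equality $\mathsf{d}(C_n^r)=r(n-1)$. The second one is an inverse statement. It belongs to the investigation of orders in long sequences carried out by W.~Gao and A.~Geroldinger in \cite{GG99,GG02}, and it is recorded next to the first one in \cite[Section 2]{Girard}.

\begin{conjecture}\label{conj order}
Every term of a zero-sumfree sequence of length $\mathsf{d}(C_n^r)$ in $C_n^r$ has order $n$.
\end{conjecture}

In \cite{Girard}, B.~Girard proposed the following statement, and observed that it implies both conjectures.

\begin{conjecture}\label{conj Girard}
Let $G\simeq C_{n_1}\oplus\dots\oplus C_{n_r}$, where $1<n_1\mid\dots\mid n_r$. Every zero-sumfree sequence $S$ in $G$ with $|S|\geq\mathsf{d}^*(G)$ satisfies
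$$\mathsf{k}(S)\leq\sum_{i=1}^r\frac{n_i-1}{n_i}.$$
\end{conjecture}

He proved it for $p$-groups and for groups of rank at most two. Accordingly, Conjecture \ref{conj order} is true when $n$ is a prime power or $r\leq 2$ (see also \cite{GirardP} and \cite[Proposition 5.8.4]{GHK}).

\medskip
The direct problem has recently been transformed by W.~Gao, A.~Geroldinger, G.~Wang and X.~Zeng, who obtained the following result (see \cite[Theorems 1.1 and 1.2]{GGWZ}).

\begin{theorem}\label{GGWZ theorem}
\begin{itemize}
\item[$(i)$] If $n=PQ$, with $P,Q\geq2$ coprime, and $r\geq 9(2n+1-P-Q)$, then $\mathsf{d}(C_n^r)>r(n-1)$.
\item[$(ii)$] For every $r\geq3$, there is a constant $n_0(r)$ such that $\mathsf{d}(C_n^r)=r(n-1)$ for all $n>n_0(r)$.
\end{itemize}
\end{theorem}

Statement $(i)$ refutes Conjecture \ref{conj Girard} when the rank is large compared with the exponent, because a sequence longer than $r(n-1)$ has too large a cross number whatever the orders of its terms. It gives no information on Conjecture \ref{conj order}. Statement $(ii)$, on the other hand, suggests that both conjectures might survive in fixed rank for large $n$.

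\medskip
Concerning orders, A.~Geroldinger, Y.~Qu and G.~Wang \cite{GQW} have found the first finite Abelian groups having a minimal zero-sum sequence of maximal length with no term of order $\exp(G)$. To the best of our knowledge, Conjecture \ref{conj order} has remained open.

\section{New results and plan of the paper}
\label{results}

Throughout the paper, $P,Q\geq2$ are coprime integers and $n=PQ$. We set
$$r(P)=\begin{cases}17P^2-23P+7&\text{if $P$ is prime},\\ 17(P+2)^P&\text{otherwise}.\end{cases}$$
For instance, $r(2)=29$. The essential feature of our first theorem is that its bound on the rank does not involve $Q$.

\begin{theorem}\label{main}
Let $d>1$ be a divisor of $P$, and let $r\geq r(P)$. There is a zero-sumfree sequence of length $r(n-1)$ in $C_n^r$ having at least $\lfloor r/r(P)\rfloor$ terms of order $n/d$.
\end{theorem}

We may therefore fix $P$ and $r$, and let $Q$ grow until Theorem \ref{GGWZ theorem} $(ii)$ applies.

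\begin{corollary}\label{cor conj}
Let $r\geq r(P)$.
\begin{itemize}
\item[$(i)$] Conjecture \ref{conj Girard} is false for every group having at least $r(P)$ invariant factors equal to $n$, and in particular for $C_n^r$.
\item[$(ii)$] If $n>n_0(r)$, then Conjecture \ref{conj order} is false for $C_n^r$.
\end{itemize}
In particular, for each $r\geq29$, both conjectures fail for $C_n^r$ for all sufficiently large $n\equiv2\pmod4$, although $\mathsf{d}(C_n^r)=\mathsf{d}^*(C_n^r)$.
\end{corollary}

In large rank, failure is the typical behaviour.

\begin{corollary}\label{cor density}
The set of integers $n$ such that Conjecture \ref{conj order} is false for $C_n^r$ has lower density $1-O(1/\log r)$.
\end{corollary}

Theorem \ref{main} is deduced from a more general result. It says that one may add arbitrary quadratic corrections of order dividing $P$ to the subsums of a sequence. Each correction costs a number of cyclic summands depending only on $P$, and each new summand brings its full share of $n-1$ terms.

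\begin{theorem}\label{main bis}
There is an integer $t$, depending only on $P$, with the following property. Let $G$ be a finite Abelian group with $nG=0$, and let $(g_1,\dots,g_\ell)$ be a sequence in $G$. Let $\mathcal{E}$ be a set of $k$ two-element subsets of $\{1,\dots,\ell\}$, and for $J\in\mathcal{E}$, let $u_J\in G$ satisfy $Pu_J=0$. Suppose that
$$\sum_{i\in I}g_i+\sum_{J\in\mathcal{E},\ J\subseteq I}u_J\neq0\qquad\text{for all }\ \emptyset\neq I\subseteq\{1,\dots,\ell\}.$$
Then $G\oplus C_n^{kt}$ contains a zero-sumfree sequence of length $\ell+kt(n-1)$ which has $g_i$ as a term whenever $i$ lies in no member of $\mathcal{E}$.

One can take $t=17P-7$ if $P$ is prime, and $t\leq17(P+2)^{P-1}+1$ in general.
\end{theorem}

Our proofs build on the constructions of \cite[Section 3]{GGWZ}, from which we take three ideas. Lemma \ref{two choices} below is their Lemma 3.1. The chain used in Lemma \ref{chain} is adapted from the arrays in their Proposition 3.3. The cancellation of repeated terms in Proposition \ref{gate} comes from their Lemma 3.2. In \cite{GGWZ}, these devices are applied to a number of terms which grows linearly with $n$, so that the rank grows too. The new ingredients are Lemma \ref{fragile}, where the number of altered terms is bounded independently of $Q$, the resulting deterministic corrections of Theorem \ref{main bis}, and the sequence to which we apply them.

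\medskip
We give complete proofs of the two theorems. Theorem \ref{GGWZ theorem} $(ii)$ is used only in the corollaries, to know that $r(n-1)$ is the maximal length.

\medskip
The corollaries are derived in Section \ref{section cor}. Section \ref{section method} describes the method, Section \ref{section lemmas} contains the two main lemmas, and Theorems \ref{main} and \ref{main bis} are proved in Section \ref{section proofs}. In Section \ref{section remark}, we propose a corrected form of Conjecture \ref{conj order}.

\section{Proofs of Corollaries \ref{cor conj} and \ref{cor density}}
\label{section cor}

We shall use several times the fact that the concatenation of zero-sumfree sequences in $G_1$ and in $G_2$ is zero-sumfree in $G_1\oplus G_2$.

\begin{proof}[Proof of Corollary \ref{cor conj}]
$(i)$ Theorem \ref{main}, with $d=P$, gives a zero-sumfree sequence $S$ of length $r(P)(n-1)$ in $C_n^{r(P)}$ such that
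$$\mathsf{k}(S)\geq\frac{|S|-1}{n}+\frac{P}{n}>r(P)\,\frac{n-1}{n}.$$
For each remaining summand $C_{n_i}$ of the group, append $n_i-1$ copies of a generator. This adds $n_i-1$ to the length and $(n_i-1)/n_i$ to the cross number, so the resulting sequence contradicts Conjecture \ref{conj Girard}.

\medskip
$(ii)$ By Theorem \ref{GGWZ theorem} $(ii)$, the sequence given by Theorem \ref{main} has length $\mathsf{d}(C_n^r)$. The last assertion is the case $P=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor density}]
Let $y=\sqrt{r/17}$, so that $r(p)\leq r$ for every prime $p\leq y$. Corollary \ref{cor conj} applies to every large $n$ for which some prime $p\leq y$ satisfies $p\mid n$ and $p^2\nmid n$. The integers having no such prime divisor have density
$$\prod_{p\leq y}\left(1-\frac1p+\frac1{p^2}\right),$$
which is $O(1/\log r)$ by Mertens' theorem.
\end{proof}

\section{Outline of the method}
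\label{section method}

From now on, all groups are annihilated by $n$. Every element $x$ can be written uniquely as
$$x=x_P+x_Q,\qquad\text{with }\ Px_P=0\ \text{ and }\ Qx_Q=0.$$
We call $x_P$ and $x_Q$ the \emph{$P$-component} and the \emph{$Q$-component} of $x$. We identify $\Z/n\Z$ with $\Z/P\Z\times\Z/Q\Z$. Thus, if $e$ belongs to a basis of $C_n^r$, the $e$-coordinates of $e_P$, $e_Q$ and $e$ are $(1,0)$, $(0,1)$ and $(1,1)$.

\medskip
A \emph{selection} from a sequence is a subsequence, possibly empty. Given a selection, the \emph{bit} of a term is $1$ if this term is selected, and $0$ otherwise. We shall use two elementary rules, in which $e$ is a basis element.

\begin{itemize}
\item[(R1)] Suppose that, among the terms not already known to be unselected, at most $n-1$ have a non-zero $e$-coordinate, and that these coordinates all equal $1$. Then a selection whose sum has $e$-coordinate $0$ contains none of these terms.

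\item[(R2)] Suppose that $n-2$ terms equal to $e$ have been designated as the \emph{padding} of $e$. If the sum of a selection has $e$-coordinate $\theta$, then the sum of its terms outside this padding cannot have $e$-coordinate $\theta+1$. The forbidden value is $(1,1)$ when $\theta=0$, and it is $(1,0)$ when $\theta=(0,-1)$.
\end{itemize}

Let $\mathcal{A}$ be a subset of a group $G$. A \emph{gate of size $t$ with outputs in $\mathcal{A}$} consists of two elements $\varphi,\psi\in G\oplus C_n^t$ and of a sequence $\Gamma$ of length $t(n-1)$ in $G\oplus C_n^t$, subject to the following condition. Whenever $\alpha,\beta\in\{0,1\}$ and a selection $\Gamma'$ from $\Gamma$ are such that
$$w=\alpha\varphi+\beta\psi+\sigma(\Gamma')\ \text{ lies in } G,$$
one has $w=0$ if $\alpha\beta=0$ and $w\in\mathcal{A}$ if $\alpha\beta=1$, and moreover $\Gamma'$ is empty if $\alpha=\beta=0$.

\medskip
To \emph{attach} this gate to two different terms of a sequence in $G$, we add $\varphi$ to the first one, add $\psi$ to the second one, and append $\Gamma$. Several gates can be attached at once, each with its own new summand, and a term may be involved in several of them. The definition gives a third rule.

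\begin{itemize}
\item[(R3)] Consider a selection from the enlarged sequence whose sum lies in $G$. This sum consists of the former values of the selected original terms, plus one output of each gate whose two terms are both selected. If no original term is selected, then the selection is empty.
\end{itemize}

The following gate is that of \cite[Lemma 3.1]{GGWZ}, in a slightly different normalization.

\begin{lem}\label{two choices}
Let $U,V\in G$ satisfy $PU=QV=0$, and let $f$ generate the second summand of $G\oplus C_n$. There is a gate of size $1$ with outputs in $\{U,V\}$, for which $\varphi=\psi=f$ and every term of $\Gamma$ is $f-U$ or $f-V$.
\end{lem}

\begin{proof}
Choose $K\in[0,n-1]$ with $K\equiv0\pmod P$ and $K\equiv-1\pmod Q$. Let $\Gamma$ consist of $K$ copies of $f-U$ and $n-1-K$ copies of $f-V$, so that $\sigma(\Gamma)=-f$. The condition $w\in G$ means that $n$ divides $\alpha+\beta+|\Gamma'|$. If $\alpha+\beta=0$, then $\Gamma'$ is empty. If $\alpha+\beta=1$, then $\Gamma'=\Gamma$ and $w=0$. If $\alpha+\beta=2$, then exactly one term of $\Gamma$ is left out, and $w$ is $U$ or $V$.
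\end{proof}

Theorem \ref{main bis} requires a gate whose only output is $U$. To obtain it, we start from a zero-sumfree sequence which misses a certain element after the $Q$-components of a few terms have been changed (Lemma \ref{fragile}). Gates from Lemma \ref{two choices} attempt to make these changes, so a selection reaching the missing element must make one of the attempts fail. A chain of forbidden coordinates (Lemma \ref{chain}) detects this failure, and uses it to rule out the unwanted output of one further gate.

\section{Two lemmas on changes of components}
\label{section lemmas}

\begin{lem}\label{fragile}
There are integers $s$ and $N$, depending only on $P$, for which one can find
\begin{itemize}
\item a zero-sumfree sequence $T$ of length $s(n-1)$ in $C_n^s$, with $N$ marked terms $Y_1,\dots,Y_N$,
\item elements $Y'_1,\dots,Y'_N,\tau\in C_n^s$, with $(Y'_k)_P=(Y_k)_P$ for all $k$,
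\end{itemize}
such that, if $T'$ denotes the sequence obtained from $T$ on replacing each $Y_k$ by $Y'_k$, then no selection from $T'$ has sum $\tau$.

If $P$ is prime, one can take $s=P$ and $N=2P-1$. In general, one can take $s\leq(P+2)^{P-1}$ and $N\leq2(P+2)^{P-1}$.
\end{lem}

\begin{proof}
Note that $n-1-P\geq0$, since $n\geq2P$. We distinguish two cases.

\medskip
\textbf{Case 1.} $P$ is prime. Let $(e,h_1,\dots,h_{P-1})$ be a basis of $C_n^P$. For $1\leq i\leq P-1$, let $\mu_i$ be an inverse of $P-i$ modulo $P$. The unmarked terms of $T$ are $n-1-P$ copies of $e$ and a padding for each $h_i$. The marked terms are
$$x_1=\dots=x_P=e+\sum_{i=1}^{P-1}\mu_i(h_i)_P\qquad\text{and}\qquad w_i=h_i-\sum_{j=i+1}^{P-1}\mu_j(h_j)_P\quad(1\leq i\leq P-1).$$
Then $|T|=P(n-1)$. Applying (R1) to $e,h_1,\dots,h_{P-1}$ in this order, we see that $T$ is zero-sumfree. Now set
$$x'_j=(x_j)_P,\qquad w'_i=(w_i)_P+e_Q,\qquad\tau=-e-\sum_{i=1}^{P-1}(h_i)_Q.$$

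Suppose that a selection from $T'$ has sum $\tau$. Let $\rho_0\in[0,P-1]$ be the residue modulo $P$ of the number of selected terms $x'_j$. Let $\beta_i$ be the bit of $w'_i$, and let $\rho_i=\rho_{i-1}-\beta_i$. Outside the padding, the $h_i$-coordinate of the selection is $(\beta_i+\mu_i\rho_{i-1},0)$. Hence (R2) gives
$$\beta_i+\mu_i\rho_{i-1}\not\equiv1\pmod P.$$
In particular, $\beta_i=0$ if $\rho_{i-1}=0$, and $\beta_i=1$ if $\rho_{i-1}=P-i$. By induction, $0\leq\rho_i\leq P-1-i$ for all $i$. Thus $\rho_{P-1}=0$, that is, $\beta_1+\dots+\beta_{P-1}=\rho_0$.

The marked terms therefore contribute $(\rho_0,\rho_0)$, which is the class of the integer $\rho_0$, to the $e$-coordinate. The copies of $e$ contribute an integer in $[0,n-1-P]$. The total lies in $[0,n-2]$, so it is not $-1$ modulo $n$. This is a contradiction.

\medskip
\textbf{Case 2.} $P$ is arbitrary. We start from $n-1$ copies of a generator $e$ of $C_n$, and mark $P$ of them, denoted by $x_1,\dots,x_P$. We shall then perform a number of \emph{steps}. A step is applied to two different marked terms, and does the following:
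\begin{itemize}
\item it adjoins two new basis elements $f$ and $h$, and adds $f$ to both terms;
\item it appends $n-1-P$ unmarked copies of $f$, and an unmarked padding for $h$;
\item it appends $P$ marked copies of $f-h_P$, and one marked copy of $h$.
\end{itemize}
A step increases the rank by $2$ and the length by $2(n-1)$. The final sequence $T$ is zero-sumfree: apply (R1) to $e$, and then to the elements $f$ and $h$ of each step in turn.

The sequence $T'$ is obtained by two changes, neither of which affects $P$-components. First, for each step, we subtract $h_Q$ from the term which was introduced as the marked copy of $h$. Second, we add to the marked terms certain multiples of $e_Q$, specified below. We set
$$\tau=-Pe-\sum h_Q,$$
the sum being over all steps.

Consider a selection from $T'$ whose sum agrees with $\tau$ on all coordinates except possibly $e$, and fix a step. Let $\alpha,\beta$ be the bits of the two terms to which it was applied. Let $y$ be the number of selected terms among its $P$ marked copies of $f-h_P$, and let $v$ be the bit of its marked copy of $h$. We claim that
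\begin{equation}\label{or}
y+v=P\max(\alpha,\beta).
\end{equation}
Outside the padding, the $h$-coordinate is $(v-y,0)$, so (R2) gives $v-y\not\equiv1\pmod P$. The $f$-coordinate of the sum is $0$. Hence, of the $n-1$ terms introduced as $f$ or $f-h_P$, we select none, all, or all but one, according as $\alpha+\beta$ is $0$, $1$ or $2$. If $\alpha+\beta=0$, then $y=0$, and so $v=0$. Otherwise, either $y=P$, which forces $v=0$, or $y=P-1$, which forces $v=1$. This proves \eqref{or}.

We now choose the steps. Let $\xi_j$ denote the bit of $x_j$. For $1\leq j\leq P$, we construct a linear form $L_j$, with coefficients in $\Z[1/P]$, in the bits of at most $(P+2)^{j-1}$ marked terms other than $x_{j+1},\dots,x_P$, such that
$$L_j=\max(\xi_1,\dots,\xi_j)$$
for every selection as above. Take $L_1=\xi_1$. Suppose that $L_j=\sum_i\lambda_i\beta_i$, where $\beta_i$ is the bit of a marked term $Z_i$. For each $i$, apply one step to $Z_i$ and $x_{j+1}$. Since $\max(\alpha,\xi)=\alpha(1-\xi)+\xi$ for $\alpha,\xi\in\{0,1\}$, we have
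$$\max(\xi_1,\dots,\xi_{j+1})=\sum_i\lambda_i\max(\beta_i,\xi_{j+1})+\Big(1-\sum_i\lambda_i\Big)\xi_{j+1}.$$
By \eqref{or}, the right-hand side is a linear form $L_{j+1}$ of the required kind, involving at most $(P+1)(P+2)^{j-1}+1\leq(P+2)^j$ bits.

We can now specify the second change. If the bit of a marked term has coefficient $\lambda$ in $L_P$, we add $-P\lambda e_Q$ to this term. This makes sense because $P$ is invertible modulo $Q$. Suppose that a selection from $T'$ has sum $\tau$. Since $Pe_Q=Pe$, the marked terms contribute the integer
$$\xi_1+\dots+\xi_P-P\max(\xi_1,\dots,\xi_P)\in[1-P,0]$$
to the $e$-coordinate. The unmarked copies of $e$ contribute an integer in $[0,n-1-P]$. The total lies in $[1-P,n-1-P]$, so it is not $-P$ modulo $n$. This is a contradiction.

Finally, the number $M$ of steps depends only on $P$, and
$$M\leq\sum_{j=1}^{P-1}(P+2)^{j-1}=\frac{(P+2)^{P-1}-1}{P+1}.$$
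As $s=1+2M$ and $N=P+(P+1)M$, the stated bounds follow.
\end{proof}

In the next lemma, the $N$ changes of Lemma \ref{fragile} are made to control a single term $E$.

\begin{lem}\label{chain}
Let $s$ and $N$ be as in Lemma \ref{fragile}, and let $H=C_n^{s+3N}$. There are sequences $F$, $\mathcal{O}$ and $\mathcal{N}$ in $H$, with $|\mathcal{O}|=3N$, a term $E$ of $\mathcal{N}$ with $E_P=0$, and an element $\omega\in H$, such that the following three statements hold.
\begin{itemize}
\item[$(i)$] The concatenation $F\mathcal{O}$ is zero-sumfree, and has length $(s+3N)(n-1)$.
\item[$(ii)$] There are injective maps $\pi,\kappa$ from the terms of $\mathcal{O}$ to the terms of $\mathcal{N}$ such that
$$\pi(X)_P=X_P\qquad\text{and}\qquad\kappa(X)_Q=X_Q$$
for every term $X$ of $\mathcal{O}$. Their images have $2N-1$ terms in common, and $E$ is not in the image of $\pi$.
\item[$(iii)$] No selection from $F\mathcal{N}$ with sum $\omega$ contains $E$.
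\end{itemize}
\end{lem}

\begin{proof}
We form $H$ by adjoining basis elements $a_k,b_k,f_k$, for $1\leq k\leq N$, to the group $C_n^s$ of Lemma \ref{fragile}. By convention, $b_0=b_{N+1}=a_{N+1}=0$. Let $\Gamma_k$ be the sequence given by Lemma \ref{two choices} for
$$f=f_k,\qquad U=(b_k)_P,\qquad V=-(a_k)_Q.$$
The sequence $F$ consists of the unmarked terms of $T$, a padding for each $a_k$ and each $b_k$, and the sequences $\Gamma_1,\dots,\Gamma_N$. The terms of $\mathcal{N}$ are
\begin{align*}
&Y'_k,\qquad A_k=(Y_k)_Q+(a_k)_P+f_k,\qquad B_k=(a_k)_Q+f_k&&(1\leq k\leq N),\\
&E_k=(b_k)_P+(b_{k-1}-a_k)_Q&&(1\leq k\leq N+1),
\end{align*}
and we set $E=E_{N+1}=(b_N)_Q$. The terms of $\mathcal{O}$, and their images under $\pi$ and $\kappa$, are given by the following table, where $1\leq k\leq N$.
$$\begin{array}{c|c|c}
X&\pi(X)&\kappa(X)\\ \hline
Y_k+(f_k)_Q&Y'_k&A_k\\
a_k+f_k&A_k&B_k\\
b_k-(a_{k+1})_Q&E_k&E_{k+1}
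\end{array}$$
Statement $(ii)$ can be read off from the table. The common terms of the two images are $A_1,\dots,A_N$ and $E_2,\dots,E_N$.

\medskip
Let us prove $(i)$. The length of $F\mathcal{O}$ is
$$s(n-1)+2N(n-2)+N(n-1)+2N=(s+3N)(n-1).$$
Consider a selection with sum $0$. Projecting onto $C_n^s$, where $T$ is zero-sumfree, we see that it contains no unmarked term of $T$ and no term $Y_k+(f_k)_Q$. Outside $\Gamma_k$, the only remaining term which involves $f_k$ is $a_k+f_k$. By Lemma \ref{two choices}, the selected part of $\Gamma_k$ has sum $-f_k$ if this term is selected, and is empty otherwise. We may therefore disregard $\Gamma_k$, and replace $a_k+f_k$ by $a_k$. Now (R1), applied first to each $b_k$ and then to each $a_k$, shows that the selection is empty.

\medskip
It remains to prove $(iii)$. We set
$$\omega=\tau-\sum_{k=1}^N(a_k)_Q-\sum_{k=1}^{N-1}(b_k)_Q,$$
and consider a selection from $F\mathcal{N}$ with sum $\omega$. Let $\alpha_k,\beta_k,\varepsilon_k$ be the bits of $A_k,B_k,E_k$. The $f_k$-coordinate of $\omega$ is $0$. By Lemma \ref{two choices}, the sum of $(\alpha_k+\beta_k)f_k$ and of the selected part of $\Gamma_k$ is therefore
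$$u_k(b_k)_P-v_k(a_k)_Q,\qquad\text{where }\ u_k,v_k\in\{0,1\}\ \text{ and }\ u_k+v_k=\alpha_k\beta_k.$$
Applying (R2) to $a_k$, to $b_k$ for $k<N$, and to $b_N$, we obtain in $\Z/P\Z\times\Z/Q\Z$ the relations
\begin{align}
(\alpha_k,\ \beta_k-v_k-\varepsilon_k)&\neq(1,0)\qquad(1\leq k\leq N),\label{ea}\\
(\varepsilon_k+u_k,\ \varepsilon_{k+1})&\neq(1,0)\qquad(1\leq k<N),\label{eb}\\
(\varepsilon_N+u_N,\ \varepsilon_{N+1})&\neq(1,1).\label{ec}
\end{align}

If all the $\alpha_k$ were zero, projection onto $C_n^s$ would give a selection from $T'$ with sum $\tau$, contrary to Lemma \ref{fragile}. So there is a largest index $j$ with $\alpha_j=1$. We have $\beta_j-v_j=u_j$, and \eqref{ea} gives $u_j\neq\varepsilon_j$, that is,
$$\varepsilon_j+u_j=1.$$
Suppose that $\varepsilon_k+u_k=1$ for some $k$ with $j\leq k<N$. Then $\varepsilon_{k+1}=1$ by \eqref{eb}, and $u_{k+1}=0$ because $\alpha_{k+1}=0$. By induction, $\varepsilon_N+u_N=1$. Now \eqref{ec} gives $\varepsilon_{N+1}=0$, so that $E$ is not selected.
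\end{proof}

\section{Proofs of the two main theorems}
\label{section proofs}

We first construct a gate with a single output. With $s$ and $N$ as in Lemma \ref{fragile}, we set
$$t=s+8N+1.$$
Thus $t=17P-7$ if $P$ is prime, and $t\leq17(P+2)^{P-1}+1$ in general.

\begin{proposition}\label{gate}
For every group $G$ with $nG=0$, and every $u\in G$ with $Pu=0$, there is a gate of size $t$ with outputs in $\{u\}$.
\end{proposition}

\begin{proof}
We keep the notation of Lemma \ref{chain}. For a term $A$ of $\mathcal{N}$, we define $\widetilde A\in G\oplus H$ by
$$\widetilde E=E-u,\qquad\text{and}\qquad\widetilde A=A\ \text{ for every other term}.$$
Let $\mathcal{M}$ consist of $E$ and of the $2N-1$ terms lying in the images of both $\pi$ and $\kappa$. For each $A\in\mathcal{M}$, we adjoin a new basis element $m_A$. For the other terms $A$ of $\mathcal{N}$, we put $m_A=0$. In $G\oplus H\oplus C_n^{2N}$, consider the sequence made of
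\begin{itemize}
\item the terms of $F\mathcal{O}$;
\item for each $A\in\mathcal{M}$, a sequence $R_A$ consisting of $n-2$ copies of $m_A$ and of the term $m_A-\widetilde A$;
\item two further terms, $z=-\omega$ and $x=0$.
\end{itemize}
We attach to it $3N+1$ gates of size $1$. For each term $X$ of $\mathcal{O}$, we attach to $z$ and $X$ a gate with the two outputs
$$\widetilde{\kappa(X)}-X+(m_{\kappa(X)})_P\qquad\text{and}\qquad\widetilde{\pi(X)}-X+(m_{\pi(X)})_Q.$$
We also attach to $z$ and $x$ a gate with the two outputs
$$u\qquad\text{and}\qquad E+(m_E)_Q=u+\widetilde E+(m_E)_Q.$$
In each case, the first output is annihilated by $P$ and the second one by $Q$. This follows from Lemma \ref{chain} $(ii)$, together with $Pu=0$ and $E_P=0$. So Lemma \ref{two choices} provides these gates.

Let $\varphi$ and $\psi$ be the new values of $z$ and $x$, and let $\Gamma$ consist of all the other terms of the enlarged sequence. We have adjoined to $G$ exactly $(s+3N)+2N+(3N+1)=t$ summands $C_n$, and $|\Gamma|=t(n-1)$. Consider a selection from the enlarged sequence whose sum $w$ lies in $G$, and let $\alpha$ and $\beta$ be the bits of $z$ and $x$. We apply (R3).

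\medskip
\textbf{Case 1.} $\alpha=0$. No attached gate contributes an output, so $w$ is the sum of a selection from $F\mathcal{O}$ and the sequences $R_A$. By (R1) applied to $m_A$, no term of $R_A$ is selected. Hence $w\in G\cap H=\{0\}$, and no term of $F\mathcal{O}$ is selected, by Lemma \ref{chain} $(i)$. If moreover $\beta=0$, then the whole selection is empty, by (R3).

\medskip
\textbf{Case 2.} $\alpha=1$. Together with the output of its gate, a selected term $X$ of $\mathcal{O}$ contributes either
$$\widetilde A+(m_A)_P\ \text{ with }A=\kappa(X),\qquad\text{or}\qquad\widetilde A+(m_A)_Q\ \text{ with }A=\pi(X).$$
We then say that $A$ \emph{occurs} in the first or in the second way. The term $x$, if selected, contributes $u$, possibly together with an occurrence of $E$ in the second way.

The maps $\pi$ and $\kappa$ are injective, and $E$ is not in the image of $\pi$. So each term $A$ of $\mathcal{N}$ occurs at most once in each way, and it can occur twice only if $A\in\mathcal{M}$. For $A\in\mathcal{M}$, we use the fact that the $m_A$-coordinate of $w$ is zero.
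\begin{itemize}
\item If $A$ does not occur, then no term of $R_A$ is selected.
\item If $A$ occurs once, then the selected part of $R_A$ cancels at most one copy of $\widetilde A$.
\item If $A$ occurs twice, then its two occurrences contribute $2\widetilde A+m_A$. All of $R_A$ must be selected, and exactly one copy of $\widetilde A$ is cancelled.
\end{itemize}
In all cases, $\widetilde A$ remains either once or not at all. Therefore
$$w=-\omega+\beta u+\sigma(F')+\sum_{A\in\mathcal{N}'}\widetilde A,$$
for some selections $F'$ from $F$ and $\mathcal{N}'$ from $\mathcal{N}$. Projection onto $H$ gives $\sigma(F'\mathcal{N}')=\omega$. By Lemma \ref{chain} $(iii)$, the selection $\mathcal{N}'$ does not contain $E$. Projection onto $G$ now gives $w=\beta u$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main bis}]
For each $J=\{i,j\}\in\mathcal{E}$, attach to $g_i$ and $g_j$ the gate given by Proposition \ref{gate} for $u=u_J$. We obtain a sequence of length $\ell+kt(n-1)$ in $G\oplus C_n^{kt}$, in which $g_i$ is unchanged if $i$ lies in no member of $\mathcal{E}$. Consider a selection with sum $0$, and let $I$ be the set of indices of the selected original terms. By (R3),
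$$\sum_{i\in I}g_i+\sum_{J\in\mathcal{E},\ J\subseteq I}u_J=0.$$
Hence $I=\emptyset$, and the selection is empty, by (R3) again.
\end{proof}

We now turn to Theorem \ref{main}. Theorem \ref{main bis} preserves only the terms which are involved in no correction, so the term of small order has to be kept out of all of them.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(e,c_2,\dots,c_d)$ be a basis of $C_n^d$. Let $S_0$ consist of $n-1-d$ copies of $e$, a padding for each $c_i$, and the following terms:
\begin{align*}
g&=de+\sum_{i=2}^d(c_i)_Q,\\
x_1&=e+(c_2)_P,\\
x_i&=e+(c_i)_P&&(2\leq i\leq d),\\
y_i&=c_i+(c_{i+1})_P&&(2\leq i\leq d-1).
\end{align*}
Its length is
$$(n-1-d)+(d-1)(n-2)+1+d+(d-2)=d(n-1).$$
The element $g_P=de_P$ has order $P/d$, and $g_Q$ has order $Q$. Thus $\ord(g)=n/d$.

We use $y_1$ as another name for the term $x_1$. For $2\leq i\leq d$, we assign the correction $-(c_i)_P$ to the pair of terms $\{x_i,y_{i-1}\}$. None of these $d-1$ pairs contains $g$.

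Let us check the hypothesis of Theorem \ref{main bis}. Consider a selection from $S_0$ whose corrected sum is $0$. Let $\gamma,\xi_i,\eta_i$ be the bits of $g,x_i,y_i$, so that $\eta_1=\xi_1$, and put $\eta_d=0$. Since $\xi_i+\eta_{i-1}-\xi_i\eta_{i-1}=\max(\xi_i,\eta_{i-1})$, the $c_i$-coordinate gives, exactly as in (R2),
\begin{equation}\label{final}
\big(\eta_i+\max(\xi_i,\eta_{i-1}),\ \eta_i+\gamma\big)\neq(1,1)\qquad(2\leq i\leq d).
\end{equation}
The corrections do not affect the $e$-coordinate.

\medskip
\textbf{Case 1.} $\gamma=0$. By (R1) applied to $e$, no copy of $e$ and no $x_i$ is selected. In particular, $\eta_1=0$. If $\eta_{i-1}=0$, then \eqref{final} reads $(\eta_i,\eta_i)\neq(1,1)$, so that $\eta_i=0$. Hence no $y_i$ is selected. Only the paddings remain, and the selection is empty by (R1).

\medskip
\textbf{Case 2.} $\gamma=1$. The term $g$ and the selected copies of $e$ contribute an integer in $[d,n-1]$ to the $e$-coordinate. Therefore $\xi_j=1$ for some $j$. By \eqref{final}, we have $\eta_i=1$ whenever $\max(\xi_i,\eta_{i-1})=1$. This applies first to $i=\max(j,2)$, and then to each larger index in turn. We arrive at $\eta_d=1$, which is a contradiction.

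\medskip
Theorem \ref{main bis} now provides a zero-sumfree sequence $S_1$ of length $r_1(n-1)$ in $C_n^{r_1}$ which contains $g$, where
$$r_1=d+(d-1)t\leq P+(P-1)t\leq r(P).$$
For $r\geq r(P)$, we place copies of $S_1$ in $\lfloor r/r(P)\rfloor$ independent summands $C_n^{r_1}$ of $C_n^r$, and append $n-1$ copies of each remaining basis element. This gives the required sequence.
\end{proof}

\section{A concluding remark}
\label{section remark}

In a given rank, Theorem \ref{main} lowers the $p$-part of the order of a term as soon as the $p$-part of $n$ is small enough and is not the whole of $n$. When $n$ is a power of $p$, no such lowering is possible. We expect that a large $p$-part always prevents it.

\begin{conjecture}\label{conj new}
For every $r$, there is a constant $c(r)$ with the following property. If $p$ is a prime, $p^a$ is the largest power of $p$ dividing $n$, and $p^a>c(r)$, then every term of a zero-sumfree sequence of length $r(n-1)$ in $C_n^r$ has order divisible by $p^a$.
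\end{conjecture}

We do not prove this converse here. Our counterexamples also leave Conjecture \ref{conj order} undecided in ranks $3$ to $28$. Finally, the sequences of Theorem \ref{main} are explicit for every $Q$, but the constant $n_0(r)$ of Theorem \ref{GGWZ theorem} is not. We thus refute Conjecture \ref{conj Girard} for each of the groups $C_{2Q}^{29}$ with $Q\geq3$ odd, and Conjecture \ref{conj order} for all but finitely many of them, without being able to name the first.

\end{document}
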